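\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Power law for the spectral density]
{A short proof of the power law for the spectral density of the
periodic Schr\"odinger operator with Wigner--von Neumann potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naboko and Simonov studied the half-line periodic Schr\"odinger operator
perturbed by $\frac{c\sin(2\omega x+\delta)}{x+1}$ and by a summable
potential. They proved that, generically, its spectral density behaves near
each critical point like a power of the distance to that point. We give a
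short proof under the same assumptions. The spectral equation is written as
a summable perturbation of a scale invariant equation for one complex
function. One energy estimate then allows us to compare its solution with an
explicit power series, uniformly up to infinity. The proof also shows that
the two one-sided limits in the theorem coincide, and gives their value.
\end{abstract}

\maketitle

\section{Introduction}

A potential which oscillates and decays like $1/x$ can produce an eigenvalue
inside the continuous spectrum \cite{vNW}. This happens only at special
energies, and for at most one boundary condition at each of them. For the
other boundary conditions the resonance still leaves a trace, namely a zero
of the spectral density. The purpose of this note is to find the order of
that zero by a short argument.

Let $\mathcal L_\alpha$, $\alpha\in[0,\pi)$, be the self-adjoint operator in
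$L_2(\mathbb R_+)$ given by the expression
\[
 l=-\frac{d^2}{dx^2}+q(x)+V(x),\qquad
 V(x)=\frac{c\sin(2\omega x+\delta)}{x+1}+q_1(x),
\]
and the condition $\varphi(0)\cos\alpha=\varphi'(0)\sin\alpha$. All the data
are real, $q$ is $a$-periodic and locally summable, and
\begin{equation}\label{assumptions}
 q_1\in L_1(\mathbb R_+),\qquad \omega\notin\frac{\pi\mathbb Z}{2a}.
\end{equation}
We write $\rho_\alpha'$ for the spectral density of $\mathcal L_\alpha$, and
$\varphi_\alpha(x,\lambda)$ for the solution of $l\varphi=\lambda\varphi$
with $\varphi(0)=\sin\alpha$, $\varphi'(0)=\cos\alpha$. A non-trivial
solution $\varphi$ is called subordinate \cite{GP} if
$\|\varphi\|_{L_2(0,N)}/\|\chi\|_{L_2(0,N)}\to0$ as $N\to\infty$ for every
solution $\chi$ independent of $\varphi$.

Let $k(\lambda)$ be the quasi-momentum of the periodic equation
$-\psi''+q\psi=\lambda\psi$, and let $\psi_+$ and $\psi_-=\overline{\psi_+}$
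be its Bloch solutions inside the spectral bands. We put
$W\{f,g\}=f'g-fg'$. The interior of the band with index $j\ge0$ contains two
critical points $\nu_{j,\pm}$, found by Kurasov and Naboko \cite{KN}:
\[
 k(\nu_{j,+})=\pi\Bigl(j+1-\Bigl\{\frac{a\omega}{\pi}\Bigr\}\Bigr),\qquad
 k(\nu_{j,-})=\pi\Bigl(j+\Bigl\{\frac{a\omega}{\pi}\Bigr\}\Bigr),
\]
where $\{\cdot\}$ is the fractional part. To them correspond the numbers
\begin{equation}\label{beta}
 \beta_{j,\pm}=\frac{|c|}{2a\,|W\{\psi_+,\psi_-\}(\nu_{j,\pm})|}
 \left|\int_0^a\psi_\pm^2(t,\nu_{j,\pm})e^{2i\omega t}\,dt\right|.
\end{equation}
The following result is due to Naboko and Simonov \cite{NS}.

\begin{thm*}
Assume \eqref{assumptions} and let $j\ge0$. If the solution
$\varphi_\alpha(\cdot,\nu_{j,\pm})$ is not subordinate, then the ratio
\[
 \frac{\rho_\alpha'(\lambda)}{|\lambda-\nu_{j,\pm}|^{2\beta_{j,\pm}}}
\]
has finite non-zero limits as $\lambda$ tends to $\nu_{j,\pm}$ from the left
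and from the right.
\end{thm*}

Here $\rho_\alpha'$ stands for the version of the density which is
continuous in a punctured neighbourhood of the critical point. The case
$\beta_{j,\pm}=0$ is allowed. Note that in the arXiv text of \cite{NS} the
theorem is displayed with an exponent twice as large and, for $\nu_{j,-}$,
with the Wronskian taken at $\nu_{j,+}$. These are misprints. The proof given
there yields $2\beta_{j,\pm}$, and the result is restated with this exponent
in \cite[Proposition 1.2]{S16}.

For $q=0$, under stronger decay assumptions on $q_1$, the behaviour of the
Weyl and Jost functions near critical points was found by Hinton, Klaus and
Shaw \cite{HKS} and by Klaus \cite{K}; see also Behncke \cite{B}. The proof
in \cite{NS} discretizes the equation, rewrites the result as a Volterra
equation in a slow variable, and passes to the limit in that equation.
Simonov \cite{S16}, who treats more slowly decaying potentials, remarks that
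the same method would become easier without the discretization. Our reduction
is of the kind he suggests. The main simplification comes after it: the
analysis of the model problem is replaced by one estimate,
Lemma~\ref{lem energy}, and the variation of parameters formula.

Section~\ref{sec prelim} lists the known facts that we use. In
Section~\ref{sec averaging} the non-resonant terms are removed from the
spectral equation. Section~\ref{sec model} treats the resulting model
problem, and Section~\ref{sec result} completes the proof.
Section~\ref{sec discussion} compares the argument with earlier ones.

\section{Preliminaries}\label{sec prelim}

We use the following facts from Floquet theory \cite{E73}. Inside a band the
function $k$ is analytic, $k'>0$, and
$\psi_\pm(x+a,\lambda)=e^{\pm ik(\lambda)}\psi_\pm(x,\lambda)$. The solutions
$\psi_\pm$ are linearly independent, and locally they can be chosen analytic
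in $\lambda$. In particular, $\psi_\pm$ and $\psi_\pm'$ are bounded in $x$,
locally uniformly in $\lambda$.

As in \cite{NS}, the density is expressed through the amplitude of
$\varphi_\alpha$ at infinity.

\begin{prop}[\cite{KS}, see also {\cite[Proposition 2.1]{S16}}]\label{prop WT}
Assume \eqref{assumptions}. For almost every $\lambda$ in the spectral bands
there is a number $A\ne0$ such that, as $x\to+\infty$,
\[
 \varphi_\alpha=A\psi_-+\bar A\psi_++o(1),\qquad
 \varphi_\alpha'=A\psi_-'+\bar A\psi_+'+o(1),
\]
and $\rho_\alpha'(\lambda)=\bigl(2\pi|W\{\psi_+,\psi_-\}|\,|A|^2\bigr)^{-1}$.
\end{prop}

This statement concerns a fixed $\lambda$ and says nothing about the approach
to a critical point. A direct proof of the formula that we take from it is
included in Section~\ref{sec discussion}. At the critical point itself we use
a special case of the classical Levinson theorem.

\begin{prop}[{\cite[Theorem 1.3.1]{E89}}]\label{prop Levinson}
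Let $\beta\ge0$, $x_0>0$, and let $R$ be a real $2\times2$ matrix function
summable on $(x_0,\infty)$. Then the system
$u'=\bigl(\frac\beta x\operatorname{diag}(1,-1)+R\bigr)u$ has real solutions
$x^{\beta}(e_1+o(1))$ and $x^{-\beta}(e_2+o(1))$ as $x\to+\infty$, where
$e_1,e_2$ is the standard basis of $\mathbb R^2$.
\end{prop}

\section{Averaging}\label{sec averaging}

Fix $j$ and one of the two signs, and put
\[
 \nu=\nu_{j,\pm},\quad \beta=\beta_{j,\pm},\quad \psi=\psi_\pm,\quad
 W=W\{\psi,\bar\psi\},\quad \eps=\pm\frac{k(\lambda)-k(\nu)}a .
\]
The point $\lambda$ varies in a small interval $U$ around $\nu$, on which
$\eps$ can serve as the parameter. All $O$-estimates in this section are
uniform in $\lambda\in U$.

\subsection*{Step 1. Variation of parameters}
To a real solution $\varphi$ of $l\varphi=\lambda\varphi$ we assign the
complex function $z=W\{\varphi,\psi\}$. For each $x$ the map
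$(\varphi(x),\varphi'(x))\mapsto z(x)$ is a real-linear bijection of
$\mathbb R^2$ onto $\mathbb C$, and
\begin{equation}\label{z}
 \varphi=\frac{\bar z\psi-z\bar\psi}{W},\qquad
 z'=V\varphi\psi=\frac VW\bigl(\psi^2\bar z-|\psi|^2z\bigr).
\end{equation}
For $\varphi=\varphi_\alpha$ Proposition~\ref{prop WT} gives
$|z|\to|A|\,|W|$. Hence
\begin{equation}\label{density}
 \rho_\alpha'(\lambda)=\frac{|W|}{2\pi\lim_{x\to+\infty}|z(x,\lambda)|^2}
 \qquad\text{for a.e. }\lambda\in U.
\end{equation}

\subsection*{Step 2. The resonant term}
Let
\[
 g=\frac{c}{2iW}e^{i(2\omega x+\delta)}\psi^2,\qquad
 h=\frac{c}{2iW}e^{-i(2\omega x+\delta)}\psi^2 .
\]
Since $a\omega\pm k(\nu)\in\pi\mathbb Z$, we have
$g(x+a)=e^{2ia\eps}g(x)$. Thus $g$ is periodic at $\lambda=\nu$, and by
\eqref{beta} its mean value has modulus $\beta$. We multiply $\psi$ by a
constant of modulus one so that this mean value equals $\beta$. Equation
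\eqref{z} reads
\begin{equation}\label{z split}
 z'=\frac{\beta e^{2i\eps x}\bar z+f_1z+f_2\bar z}{x+1}+O(|q_1|\,|z|),
\end{equation}
where
\[
 f_1=-\frac cW\sin(2\omega x+\delta)|\psi|^2,\qquad
 f_2=(g-\beta e^{2i\eps x})-h .
\]

\begin{lem}\label{lem primitives}
If $U$ is small enough, then the functions
$F_n(x,\lambda)=\int_0^xf_n(t,\lambda)\,dt$, $n=1,2$, are bounded on
$\mathbb R_+\times U$.
\end{lem}

\begin{proof}
If $f(x+a)=\mu f(x)$ with $|\mu|=1$, $\mu\ne1$, then summing a geometric
progression gives
\[
 \left|\int_0^xf\right|\le\frac2{|1-\mu|}\left|\int_0^af\right|+\int_0^a|f| .
\]
The function $f_1$ is a sum of two such terms with $\mu=e^{2ia\omega}$ and
$\mu=e^{-2ia\omega}$, and $h$ is one with $\mu=e^{2ia\eps-4ia\omega}$. By
\eqref{assumptions} these multipliers stay away from $1$ for small $\eps$.
For $f=g-\beta e^{2i\eps x}$ we have $\mu=e^{2ia\eps}$. Here $\int_0^af$ is
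smooth in $\eps$ and vanishes at $\eps=0$, so it is $O(\eps)=O(|1-\mu|)$. At
$\eps=0$ this $f$ is periodic with zero mean, and
$|\int_0^xf|\le\int_0^a|f|$.
\end{proof}

\subsection*{Step 3. Passage to the model equation}
Following Harris and Lutz \cite{HL}, we subtract the oscillating part of $z$.
We also pass to a rotating frame:
\[
 u=e^{-i\eps x}\Bigl(z-\frac{F_1z+F_2\bar z}{x+1}\Bigr).
\]
By Lemma~\ref{lem primitives},
\begin{equation}\label{u and z}
 e^{i\eps x}u=z+O(|z|/x).
\end{equation}
So there is $x_0\ge1$, independent of $\lambda$, such that for $x\ge x_0$ the
real-linear map $z\mapsto u$ is invertible and $|z|\le2|u|$. When
$e^{i\eps x}u$ is differentiated, the terms with $f_1$ and $f_2$ in
\eqref{z split} cancel. Since $z'=O((x^{-1}+|q_1|)|z|)$, what is left is
\[
 (e^{i\eps x}u)'=\frac\beta xe^{2i\eps x}\bar z
 +O\bigl((x^{-2}+|q_1|)|z|\bigr).
\]
Using \eqref{u and z} once more, we arrive at
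\begin{equation}\label{model}
 u'=-i\eps u+\frac\beta x\bar u+R(x,\eps)u,\qquad
 \|R(x,\eps)\|\le r(x),\qquad x\ge x_0.
\end{equation}
Here $R(x,\eps)$ is a real-linear operator in $\mathbb C$, and
$r=C(x^{-2}+|q_1|)$ is summable on $(x_0,\infty)$ and independent of $\eps$.

\section{Model problem}\label{sec model}

In this section we study \eqref{model} with arbitrary $\beta\ge0$, $x_0>0$
and $r\in L_1(x_0,\infty)$. We call the equation free if $R=0$. For
$\eps\ne0$ put
\[
 L=\frac{2\beta+1}{|\eps|},\qquad w(x)=\min\{x,L\}^\beta .
\]
The next lemma says that solutions grow at most like $x^\beta$ up to the
point $L$ and stop growing after it.

\begin{lem}\label{lem energy}
Let $\eps\ne0$ and let $u$ be a non-trivial solution of \eqref{model}. Then
\begin{equation}\label{estimate}
 \frac{|u(x)|}{w(x)}\le3\exp\Bigl(3\int_t^xr\Bigr)\frac{|u(t)|}{w(t)},
 \qquad x_0\le t\le x .
\end{equation}
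Moreover, $\log|u(x)|$ has a finite limit as $x\to+\infty$, and the
convergence is uniform for $\eps$ outside any neighbourhood of zero.
\end{lem}

\begin{proof}
For the free equation
\begin{equation}\label{identities}
 (|u|^2)'=\frac{2\beta}x\Re u^2,\qquad (\Im u^2)'=-2\eps\Re u^2 .
\end{equation}
The term $Ru$ changes each right-hand side by at most $2r|u|^2$. The first
identity therefore gives $(\log(x^{-\beta}|u|))'\le r$, which proves
\eqref{estimate} for $x\le L$, even without the factor $3$ in front.

For $x\ge L$ consider the energy
\[
 E=|u|^2+\frac{\beta}{\eps x}\Im u^2,\qquad
 \tfrac12|u|^2\le E\le\tfrac32|u|^2 .
\]
By \eqref{identities} the terms with $\Re u^2$ cancel in $E'$, so that
\[
 |E'|\le\Bigl(\frac\beta{|\eps|x^2}+3r\Bigr)|u|^2,\qquad
 |(\log E)'|\le\frac{2\beta}{|\eps|x^2}+6r .
\]
The integral of $2\beta/(|\eps|x^2)$ over $(L,\infty)$ is less than $1$.
Hence $|u(x)|^2\le3\exp(1+6\int_t^xr)|u(t)|^2$ for $L\le t\le x$, which gives
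\eqref{estimate} because $3e<9$. For $t<L<x$ multiply the two estimates. The
last assertion follows from the bound on $(\log E)'$ and from
$E/|u|^2=1+O(1/|\eps x|)$.
\end{proof}

The free equation is invariant under scaling, so one function provides a
solution for all $\eps$.

\begin{lem}\label{lem profile}
There are an entire function $H$ with $H(0)=1$ and a number $\gamma>0$, both
depending only on $\beta$, such that for every $\eps\ne0$ the function
$v(x)=x^\beta H(\eps x)$ solves the free equation and
$|v(x)|\to\gamma|\eps|^{-\beta}$ as $x\to+\infty$.
\end{lem}

\begin{proof}
The function $v$ is a solution if $yH'=-iyH-\beta(H-\bar H)$ for real $y$.
Comparing coefficients, we see that this holds for
\[
 H(y)=\sum_{n=0}^\infty c_n(-iy)^n,\qquad c_0=1,\qquad
 c_n=\begin{cases}c_{n-1}/n,&n\text{ even},\\
 c_{n-1}/(n+2\beta),&n\text{ odd}.\end{cases}
\]
The series converges everywhere since $0<c_n\le1/n!$. By
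Lemma~\ref{lem energy} with $\eps=1$ and $R=0$, the limit
$\gamma=\lim_{y\to+\infty}y^\beta|H(y)|$ is finite and positive. It remains
to note that $|H(-y)|=|H(y)|$.
\end{proof}

\begin{thm}\label{thm model}
Let $u(x,\eps)$ be non-trivial solutions of \eqref{model}, defined for small
$|\eps|$ and continuous in $\eps$ for each $x$. Suppose that
$x^{-\beta}u(x,0)\to\kappa$ as $x\to+\infty$, where $\kappa$ is real if
$\beta>0$. Then $u_\infty(\eps)=\lim_{x\to+\infty}|u(x,\eps)|$ satisfies
\[
 \lim_{\eps\to0}|\eps|^\beta u_\infty(\eps)=\gamma|\kappa| .
\]
\end{thm}

\begin{proof}
We use Lemma~\ref{lem energy} twice. With $t=x_0$ it gives
$|u(x,\eps)|\le Mw(x)$ for all $x\ge x_0$ and all small $\eps\ne0$, where $M$
does not depend on $\eps$. With $R=0$ it shows that the evolution operator of
the free equation satisfies $\|T(x,t)\|\le3w(x)/w(t)$ for $t\le x$.

Since $\kappa$ is real or $\beta=0$, the function $\kappa x^\beta H(\eps x)$
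solves the free equation. So for $x\ge X\ge x_0$ the difference
$d=u-\kappa x^\beta H(\eps x)$ satisfies
\[
 d(x)=T(x,X)d(X)+\int_X^xT(x,t)R(t,\eps)u(t,\eps)\,dt,
\]
and therefore
\[
 \frac{|d(x)|}{w(x)}\le3\frac{|d(X)|}{w(X)}+3M\int_X^\infty r .
\]
Fix $X$, take $\eps$ so small that $L\ge X$, and let $x\to+\infty$. By
Lemma~\ref{lem profile},
\[
 \frac{\bigl|\,|\eps|^\beta u_\infty(\eps)-\gamma|\kappa|\,\bigr|}
 {(2\beta+1)^\beta}
 \le3\bigl|X^{-\beta}u(X,\eps)-\kappa H(\eps X)\bigr|+3M\int_X^\infty r .
\]
As $\eps\to0$, the right-hand side tends to
$3|X^{-\beta}u(X,0)-\kappa|+3M\int_X^\infty r$. This is arbitrarily small for
large $X$, while the left-hand side does not depend on $X$.
\end{proof}

\section{Zeroes of the spectral density}\label{sec result}

We now prove the theorem of the Introduction in a more precise form. The
notation is that of Section~\ref{sec averaging}, and $\gamma$ is the constant
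of Lemma~\ref{lem profile}.

\begin{thm}\label{thm result}
Assume \eqref{assumptions}, and let $\varphi_\alpha(\cdot,\nu)$ be not
subordinate. Then the limit
$K=\lim_{x\to+\infty}x^{-\beta}|W\{\varphi_\alpha,\psi\}(x,\nu)|$ is finite
and positive, and
\begin{equation}\label{answer}
 \lim_{\lambda\to\nu}\frac{\rho_\alpha'(\lambda)}{|\lambda-\nu|^{2\beta}}
 =\frac{|W(\nu)|}{2\pi\gamma^2K^2}\Bigl(\frac{k'(\nu)}a\Bigr)^{2\beta}.
\end{equation}
\end{thm}

\begin{proof}
Let $u(x,\eps)$ be the solution of \eqref{model} that corresponds to
$\varphi_\alpha$. By its definition it is continuous in $\eps$ for each $x$.
At $\eps=0$ equation \eqref{model}, written for $(\Re u,\Im u)$, is the
system of Proposition~\ref{prop Levinson}. So it has solutions
$u_1=x^\beta(1+o(1))$ and $u_2=x^{-\beta}(i+o(1))$, and
$u(\cdot,0)=\kappa_1u_1+\kappa_2u_2$ with real $\kappa_1,\kappa_2$, not both
zero. Hence $x^{-\beta}u(x,0)\to\kappa$, where $\kappa=\kappa_1$ if $\beta>0$
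and $\kappa=\kappa_1+i\kappa_2$ if $\beta=0$. By \eqref{u and z},
$K=|\kappa|$.

Suppose that $\kappa=0$. Then $\beta>0$, and $\varphi_\alpha(\cdot,\nu)$ is
bounded by \eqref{z} and \eqref{u and z}. By the same formulas the real
solution $\chi$ that corresponds to $u_1$ equals
$x^\beta W^{-1}(\psi-\bar\psi+o(1))$. The integrals
\[
 \int_{na}^{(n+1)a}|\psi-\bar\psi|^2
 =\int_0^a|e^{\pm ink}\psi-e^{\mp ink}\bar\psi|^2
\]
are bounded away from zero, because $\psi$ and $\bar\psi$ are linearly
independent on $(0,a)$. Thus $N^{-1}\int_0^N\chi^2\to\infty$, and
$\varphi_\alpha(\cdot,\nu)$ is subordinate, contrary to the assumption. So
$K>0$.

By Lemma~\ref{lem energy} the function $u_\infty$ is positive and continuous
for $\eps\ne0$. By \eqref{density} and \eqref{u and z}, the continuous
version of the density on $U\setminus\{\nu\}$ is
$\rho_\alpha'=|W|/(2\pi u_\infty^2)$. Now \eqref{answer} follows from
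Theorem~\ref{thm model}, since $|\eps|/|\lambda-\nu|\to k'(\nu)/a$.
\end{proof}

\begin{rem}
The value of $\gamma$ is not needed above, but it is easy to find. Comparison
with the power series of the Bessel functions gives, for $y>0$,
\[
 H(y)=\Gamma(\beta+\tfrac12)\,(y/2)^{\frac12-\beta}
 \bigl(J_{\beta-\frac12}(y)-iJ_{\beta+\frac12}(y)\bigr).
\]
Their asymptotics at infinity yield
$\gamma=2^\beta\Gamma(\beta+\frac12)/\sqrt\pi$.
\end{rem}

\section{Discussion}\label{sec discussion}

1. Section~\ref{sec averaging} uses known ideas. The function $z$ is a
complex form of the generalized Pr\"ufer variables \cite{KRS}. Steps 2 and 3
are the uniform Harris--Lutz transformation of \cite{KS,NS,S16}, including
the freezing of the resonant coefficient at $\lambda=\nu$. We only replace
the Fourier expansion of the Bloch solutions by a geometric sum. The division
of the half-line at a point of order $1/|\eps|$ also appears in \cite{NS},
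and correcting an energy by a small cross term is a classical device. The
free equation is the massless radial Dirac system. For Bessel-type scaling
limits at points where a spectral measure has power behaviour, see
\cite{ELW}.

2. The difference from \cite{NS} lies in Section~\ref{sec model}. There, as
in \cite{HKS}, one works with a limiting Volterra equation in the slow
variable $|\eps|x$. The proof in \cite{NS} requires an a priori bound, a
uniform estimate of the tail, norm convergence of integral operators,
identification of the initial value of the limiting equation, the asymptotics
of its solution, and an interchange of limits. These steps would remain if
the discretization were dropped. Here $x^\beta H(\eps x)$ is an exact solution
of the free equation for every $\eps$, and \eqref{estimate} holds between any
two points, up to infinity. So it is enough to match $u$ with this solution
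at one point $X$ independent of $\eps$. We do not reprove the discrete model
theorem of \cite{NS}, which has a further application to Jacobi matrices
\cite{S12}.

3. Proposition~\ref{prop WT} was used only through \eqref{density}. This
formula also follows from Lemma~\ref{lem energy} by a standard truncation
argument, cf.\ \cite{C}. Let $m_N$ be the Weyl function of the operator in
which $V$ is replaced by zero on $(N,\infty)$. Let $\theta$ be the solution
with $\theta(0)=\cos\alpha$, $\theta'(0)=-\sin\alpha$. For
$\lambda\in\mathbb C_+$ near $U$ the solution $\psi_+$ decays, so the Weyl
solution $\theta+m_N\varphi_\alpha$ of the truncated operator equals
$\psi_+(x)/W\{\varphi_\alpha,\psi_+\}(N)$ for $x\ge N$. On $U$ the
denominator has modulus $|z(N,\lambda)|\ne0$, and hence $m_N$ is continuous
up to $U$. Computing the Wronskian of this solution and its conjugate at
$x=0$ and at $x=N$, we find
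\[
 \frac1\pi\Im m_N(\lambda)=\frac{|W|}{2\pi|z(N,\lambda)|^2},\qquad
 \lambda\in U .
\]
For $\lambda\in\mathbb C_+$, both $m_N(\lambda)$ and the Weyl function of
$\mathcal L_\alpha$ lie in the Weyl disc of the interval $(0,N)$, which
shrinks to a point as $N\to\infty$. Therefore the spectral measures of the
truncated operators converge vaguely to that of $\mathcal L_\alpha$. By
Lemma~\ref{lem energy} and \eqref{u and z} their densities converge locally
uniformly on $U\setminus\{\nu\}$, which gives \eqref{density}. Thus the whole
proof needs only the classical theories of Floquet, Levinson and Weyl.

\end{document}
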